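\documentclass[a4paper]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage{mathpazo}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\h}{\hbar}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\FSMap}{\mathrm{FSMap}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

{\large \bfseries From ordinary to fully simple maps via a single recursion}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\em Abstract.} Borot and Garcia-Failde discovered that strictly monotone Hurwitz numbers convert the enumeration of fully simple maps into that of ordinary maps. Two bijective proofs were later given by Borot, Charbonnier, Do and Garcia-Failde. We give a shorter proof, by counting maps whose first $m$ boundary edges point to distinct vertices. The counts for $m-1$ and $m$ satisfy a one-line recursion, and iterating it gives the relation. Solving the same recursion in the other direction gives the inverse relation, without representation theory. The argument also covers stuffed maps and hypermaps.

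\bigskip
\hrule
\tableofcontents
\bigskip
\hrule

\setlength{\parskip}{8pt}

\section{Introduction} \label{sec:introduction}

The purpose of this note is to give a short proof of the relation between ordinary and fully simple maps found by Borot and Garcia-Failde~\cite{BG}. We first recall the objects involved, with the conventions of~\cite{BCDG}.

\begin{definition}
A {\em map} is a finite graph drawn on a closed oriented surface so that the complementary regions, or {\em faces}, are disks. Loops, multiple edges and disconnected surfaces are allowed, but isolated vertices are not. An oriented edge is {\em adjacent} to the face on its left, and the {\em degree} of a face counts the oriented edges adjacent to it.

A map comes with a list of oriented edges, its {\em roots}, adjacent to pairwise distinct faces. These are the {\em boundary faces} and the others are {\em internal}. The oriented edges adjacent to boundary faces are the {\em boundary edges}. The map is {\em fully simple} if no two boundary edges point to the same vertex.
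\end{definition}

Maps are taken up to homeomorphisms that respect the orientation, the graph and the list of roots. The permutations of the oriented edges of $M$ induced by such homeomorphisms form the group $\mathrm{Aut}\,M$. A map that is not required to be fully simple is called {\em ordinary}.

\begin{definition}
Let $f_k(M)$ count the internal faces of degree $k$ in a map $M$, and let $\chi(M)$ be the Euler characteristic of the complement of its open boundary faces. Give $M$ the weight
\begin{equation} \label{eq:weight}
w(M) = \frac{\h^{-\chi(M)}}{|\mathrm{Aut}\,M|} \prod_{k \geq 1} t_k^{f_k(M)}.
\end{equation}
For a partition $\lambda = (\lambda_1, \ldots, \lambda_\ell)$, we write $\Map(\lambda)$ for the total weight of the maps whose boundary faces have degrees $\lambda_1, \ldots, \lambda_\ell$ in that order, and $\FSMap(\lambda)$ for the total weight of the fully simple ones.
\end{definition}

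Prescribing all face degrees leaves finitely many maps, so these series lie in $\mathbb{Q}((\h))[[t_1, t_2, \ldots]]$.

We multiply permutations from right to left. A sequence of transpositions $(a_1 ~ b_1), \ldots, (a_k ~ b_k)$, written with $a_i < b_i$, is {\em strictly monotone} if $b_1 < \cdots < b_k$ and {\em weakly monotone} if $b_1 \leq \cdots \leq b_k$.

\begin{definition}
For partitions $\lambda, \mu \vdash d$, let $d! \, H_k^<(\lambda; \mu)$ be the number of solutions in $\Sym_d$ of
\[
\rho_\lambda \, \tau_1 \cdots \tau_k \, \rho_\mu = \mathrm{id}
\]
in which $\rho_\lambda, \rho_\mu$ have cycle types $\lambda, \mu$ and $\tau_1, \ldots, \tau_k$ is strictly monotone. Allowing weakly monotone sequences instead defines $H_k^\leq(\lambda; \mu)$. These are the {\em monotone Hurwitz numbers}, and we set
\[
H^<(\lambda; \mu) = \sum_{k \geq 0} H_k^<(\lambda; \mu) \, \h^k \qquad \text{and} \qquad H^\leq(\lambda; \mu) = \sum_{k \geq 0} H_k^\leq(\lambda; \mu) \, \h^k.
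\]
\end{definition}

Put $z(\lambda) = \prod_j j^{m_j} m_j!$, where $\lambda$ has $m_j$ parts equal to $j$, so that $d!/z(\lambda)$ permutations have cycle type $\lambda$. The relation and its inverse are as follows.

\begin{theorem}[\cite{BG,BCDG}] \label{thm:main}
If $d \geq 1$ and $\lambda \vdash d$, then
\[
\Map(\lambda) = z(\lambda) \sum_{\mu \vdash d} H^<(\lambda; \mu) \, \FSMap(\mu).
\]
\end{theorem}

\begin{corollary}[\cite{BG,BCDG}] \label{cor:main}
If $d \geq 1$ and $\mu \vdash d$, then
\[
\FSMap(\mu) = z(\mu) \sum_{\lambda \vdash d} H^\leq(\mu; \lambda) \big|_{\h = -\h} \, \Map(\lambda).
\]
\end{corollary}

We know of three earlier proofs. The original one uses formal matrix integrals and Weingarten calculus~\cite{BG}. The other two are due to Borot, Charbonnier, Do and Garcia-Failde~\cite{BCDG}. Their first proof runs an algorithm that isolates each boundary edge from all the others, by splitting its vertex at the next boundary edge in the cyclic order. One must then show that the transpositions recorded are monotone, match this monotonicity with the one above, choose new roots and invert the algorithm. Their second proof decomposes a map into a fully simple map and a dessin d'enfant, and counts the dessins using the unique strictly monotone factorisation of a permutation. In~\cite{BCDG}, Corollary~\ref{cor:main} is then deduced using the characters of $\Sym_d$.

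Our proof is closest to the first proof of~\cite{BCDG}, from which we borrow the operation of splitting a vertex with a transposition. The simplification comes from numbering the boundary edges and comparing each one {\em only with those that precede it}. If the edges $1, \ldots, m-1$ point to distinct vertices, then the edge $m$ can share its vertex with at most one of them, so a single transposition $(a ~ m)$ with $a < m$ removes the conflict. This gives a recursion whose iteration is the definition of a strictly monotone sequence. No algorithm has to be analysed or inverted, no roots have to be reassigned, and we need neither dessins nor any fact about monotone factorisations or characters. The only result on maps that we quote is their classical encoding by permutations.

For permutations alone, the condition that $1, \ldots, r$ lie in distinct cycles defines Broder's $r$-Stirling numbers, and the dichotomy above is the one behind his recurrence in $r$~\cite{Bro}. It is also closely related to Jucys's factorisation of the cycle-counting element of the group algebra of $\Sym_d$~\cite{Juc}. Collins and Matsumoto obtain weakly monotone sequences in a similar way, by iterating a recursion for the Weingarten function~\cite{CM}. What we add is the observation that maps satisfy such a recursion, with the ordinary and fully simple enumerations at its two ends.

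Theorem~\ref{thm:main} has found significant use. It enters the proof of topological recursion for fully simple maps by Bychkov, Dunin-Barkowski, Kazarian and Shadrin~\cite{BDKS}, and it is the model for the ``master relation'' in the study of higher order free cumulants~\cite{BCGLS}.

The note is organised in three further sections.
\begin{itemize}
\item Section~\ref{sec:preliminaries} recalls the permutation model and numbers the boundary edges.
\item Section~\ref{sec:proof} proves the recursion and deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.
\item Section~\ref{sec:generalisations} treats stuffed maps and hypermaps.
\end{itemize}

\section{Preliminaries} \label{sec:preliminaries}

\subsection{Maps}

We use the following standard encoding~\cite[Chapter~1]{LZ}. On the set $\E$ of oriented edges of a map, let $\alpha$ reverse orientations and let $\varphi$ advance one step along the face on the left. The cycles of $\alpha$ are the edges, the cycles of $\varphi$ are the faces, and each cycle of $\alpha\varphi$ consists of the oriented edges pointing to one vertex. Every pair $(\alpha, \varphi)$ of permutations of a finite set, with $\alpha$ an involution without fixed points, arises from a map. Equivalences of maps correspond to the bijections that intertwine these pairs and preserve the roots. Writing $c(\cdot)$ for the number of cycles, we have
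\begin{equation} \label{eq:euler}
\chi(M) = c(\alpha\varphi) - c(\alpha) + \sum_{k \geq 1} f_k(M).
\end{equation}

\subsection{Numbered boundaries}

Fix $d \geq 1$ and write $[m] = \{1, \ldots, m\}$. In place of roots, we use a numbering of the boundary edges by~$[d]$.

\begin{definition}
For $\beta \in \Sym_d$, a {\em $\beta$-map} is a pair $(\alpha, \varphi)$ as above, on a set $\E \supseteq [d]$, such that $\varphi$ restricts to $\beta$ on $[d]$. Its internal faces are the cycles of $\varphi$ outside $[d]$. Equivalences are required to fix $[d]$ pointwise, and the weight is given by \eqref{eq:weight} and \eqref{eq:euler}.

For $1 \leq m \leq d$, a $\beta$-map is {\em $m$-separated} if $1, \ldots, m$ lie in distinct cycles of $\alpha\varphi$. Let $W_m(\beta)$ be the total weight of the equivalence classes of $m$-separated $\beta$-maps.
\end{definition}

Suppose that $\beta$ has cycle type $\lambda$, and fix elements $r_1, \ldots, r_\ell$ of distinct cycles of $\beta$, of lengths $\lambda_1, \ldots, \lambda_\ell$. A map with boundary degrees $\lambda$ becomes a $\beta$-map when we give the number $\beta^j(r_i)$ to the edge $j$ steps after the $i$th root. Conversely, a $\beta$-map is rooted at $r_1, \ldots, r_\ell$. An intertwining bijection preserves the roots exactly when it preserves the numbers, so equivalence classes and weights agree. Every $\beta$-map is $1$-separated, and $d$-separated means fully simple. Hence
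\begin{equation} \label{eq:ends}
W_1(\beta) = \Map(\lambda) \qquad \text{and} \qquad W_d(\beta) = \FSMap(\lambda) \qquad \text{for every $\beta$ of cycle type $\lambda$.}
\end{equation}

\section{Proof: Separating the boundary edges} \label{sec:proof}

\subsection{Recursion}

\begin{lemma} \label{lem:recursion}
For $\beta \in \Sym_d$ and $2 \leq m \leq d$,
\[
W_{m-1}(\beta) = W_m(\beta) + \h \sum_{a < m} W_m\big(\beta \, (a ~ m)\big).
\]
\end{lemma}

\begin{proof}
An $(m-1)$-separated $\beta$-map is either $m$-separated, or has $m$ in the same cycle of $\alpha\varphi$ as exactly one $a < m$. Say that it has {\em type $a$} in the second case. Fix $a$ and put $\tau = (a ~ m)$. It suffices to show that the $\beta$-maps of type $a$ have total weight $\h \, W_m(\beta\tau)$.

The involution $M = (\alpha, \varphi) \mapsto M' = (\alpha, \varphi\tau)$ exchanges $\beta$-maps and $\beta\tau$-maps. It leaves the edges and internal faces unchanged. It also respects equivalences and automorphism groups, since a bijection fixing $[d]$ commutes with $\tau$. Its effect on the vertices is to multiply $\alpha\varphi$ by $\tau$, and for $p, q \geq 0$ we have
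\[
(a ~ x_1 \cdots x_p ~ m ~ y_1 \cdots y_q) \, \tau = (a ~ y_1 \cdots y_q) \, (m ~ x_1 \cdots x_p),
\]
while the cycles avoiding $a$ and $m$ are unaffected. Reading this identity in both directions, with all $x_i$ and $y_j$ outside $[m]$, shows that $M$ has type $a$ if and only if $M'$ is $m$-separated. In that case $M'$ has one more vertex than $M$, so $w(M) = \h \, w(M')$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:recursion} for $m = 2, 3, \ldots, d$ in turn. Step $m$ either leaves the argument alone, or multiplies it on the right by some $(a ~ m)$ with $a < m$ and contributes a factor $\h$. Thus
\[
W_1(\beta) = \sum_{k \geq 0} \h^k \sum_{\substack{\tau_1, \ldots, \tau_k \\ \text{strictly monotone}}} W_d(\beta \tau_1 \cdots \tau_k).
\]
Sum over the $d!/z(\lambda)$ permutations $\beta$ of cycle type $\lambda$ and use \eqref{eq:ends}. Taking $\rho_\lambda = \beta$ and $\rho_\mu = (\beta \tau_1 \cdots \tau_k)^{-1}$, we see that the term $\h^k \, \FSMap(\mu)$ occurs $d! \, H_k^<(\lambda; \mu)$ times on the right. Therefore
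\[
\frac{d!}{z(\lambda)} \, \Map(\lambda) = d! \sum_{\mu \vdash d} H^<(\lambda; \mu) \, \FSMap(\mu). \qedhere
\]
\end{proof}

\begin{example}
For $d = 3$, the two steps multiply $\beta$ by the six terms of $\big(1 + \h \, (1 ~ 2)\big) \big(1 + \h \, (1 ~ 3) + \h \, (2 ~ 3)\big)$. When $\beta$ is a $3$-cycle, this gives
\[
\Map(3) = (1 + \h^2) \, \FSMap(3) + 3\h \, \FSMap(2,1) + \h^2 \, \FSMap(1,1,1).
\]
\end{example}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For a function $f$ on $\Sym_d$, put $(J_m f)(\beta) = \sum_{a < m} f(\beta \, (a ~ m))$. Lemma~\ref{lem:recursion} reads $W_{m-1} = (1 + \h J_m) W_m$, so $W_m = \sum_{j \geq 0} (-\h J_m)^j \, W_{m-1}$, where the coefficient of each monomial in $t_1, t_2, \ldots$ converges in $\mathbb{Q}((\h))$. Applying this for $m = d, d-1, \ldots, 2$ in turn gives
\[
W_d(\beta) = \sum_{k \geq 0} (-\h)^k \sum_{\substack{\tau_1, \ldots, \tau_k \\ \text{weakly monotone}}} W_1(\beta \tau_k \cdots \tau_1).
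\]
Sum over $\beta$ of cycle type $\mu$. The permutations $\rho_\mu = \beta^{-1}$ and $\rho_\lambda = \tau_k \cdots \tau_1 \beta$ satisfy $\rho_\mu \tau_1 \cdots \tau_k \rho_\lambda = \mathrm{id}$, and $\rho_\lambda$ is conjugate to $\beta \tau_k \cdots \tau_1$. So $(-\h)^k \, \Map(\lambda)$ occurs $d! \, H_k^\leq(\mu; \lambda)$ times on the right, while the left side is $\frac{d!}{z(\mu)} \, \FSMap(\mu)$.
\end{proof}

\section{Generalisations} \label{sec:generalisations}

The involution in Lemma~\ref{lem:recursion} changes neither $\alpha$ nor the restriction of $\varphi$ to $\E \setminus [d]$, and the proof never uses $\alpha^2 = \mathrm{id}$. We can therefore recover the two extensions given in~\cite[Section~5]{BCDG} by the same argument.

\subsection{Stuffed maps}

In a {\em stuffed map}~\cite{Bor}, the boundary faces are still disks, but an internal face may be any connected compact oriented surface with non-empty boundary. If it has genus $g$ and its boundary components have degrees given by the partition $\nu$, then it contributes a variable $t_{g,\nu}$ to the weight \eqref{eq:weight}, in place of $t_k$.

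\begin{theorem}[\cite{BG,BCDG}]
Theorem~\ref{thm:main} and Corollary~\ref{cor:main} hold for stuffed maps.
\end{theorem}

\begin{proof}
A stuffed $\beta$-map is a $\beta$-map in which the cycles of $\varphi$ outside $[d]$ are grouped into blocks, each with an assigned genus. Equivalences must preserve these data. In \eqref{eq:euler}, a block of $s$ cycles with genus $g$ now contributes $2 - 2g - s$ to the last sum. The involution leaves the blocks and their genera untouched, so the proofs of \eqref{eq:ends} and of Section~\ref{sec:proof} apply as written.
\end{proof}

\subsection{Hypermaps}

A {\em hypermap} is a map with blue and red faces, in which every edge has one colour on each side and the boundary faces are blue. The remaining blue faces are internal and are weighted as before. The red faces are the {\em hyperedges}, and one of degree $k$ contributes a variable $u_k$ to the weight.

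\begin{theorem}[\cite{BCDG}]
Theorem~\ref{thm:main} and Corollary~\ref{cor:main} hold for hypermaps.
\end{theorem}

\begin{proof}
Let $\E$ be the set of edges, each oriented with blue on its left. Let $\varphi$ advance one step along the blue face and let $\alpha$ go back one step along the red face. This encodes hypermaps by arbitrary pairs of permutations $(\alpha, \varphi)$, and the vertices are again the cycles of $\alpha\varphi$~\cite[Chapter~1]{LZ}. In \eqref{eq:euler}, the term $-c(\alpha)$ becomes $c(\alpha) - |\E|$. This term and the hyperedge weights depend only on $\alpha$, which the involution preserves. So the proofs of \eqref{eq:ends} and of Section~\ref{sec:proof} again apply as written.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Bor}
G.~Borot, \emph{Formal multidimensional integrals, stuffed maps, and topological recursion}, Ann. Inst. Henri Poincar\'e D \textbf{1} (2014), 225--264.

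\bibitem{BCDG}
G.~Borot, S.~Charbonnier, N.~Do and E.~Garcia-Failde, \emph{Relating ordinary and fully simple maps via monotone Hurwitz numbers}, Electron. J. Combin. \textbf{26} (2019), no.~3, Paper 3.43. arXiv:1904.02267.

\bibitem{BCGLS}
G.~Borot, S.~Charbonnier, E.~Garcia-Failde, F.~Leid and S.~Shadrin, \emph{Functional relations for higher-order free cumulants}, arXiv:2112.12184.

\bibitem{BG}
G.~Borot and E.~Garcia-Failde, \emph{Simple maps, Hurwitz numbers, and topological recursion}, Comm. Math. Phys. \textbf{380} (2020), 581--654. arXiv:1710.07851.

\bibitem{Bro}
A.~Z. Broder, \emph{The $r$-Stirling numbers}, Discrete Math. \textbf{49} (1984), 241--259.

\bibitem{BDKS}
B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian and S.~Shadrin, \emph{Generalised ordinary vs fully simple duality for $n$-point functions and a proof of the Borot--Garcia-Failde conjecture}, arXiv:2106.08368.

\bibitem{CM}
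B.~Collins and S.~Matsumoto, \emph{Weingarten calculus via orthogonality relations: new applications}, arXiv:1701.04493.

\bibitem{Juc}
A.-A.~A. Jucys, \emph{Symmetric polynomials and the center of the symmetric group ring}, Rep. Math. Phys. \textbf{5} (1974), 107--112.

\bibitem{LZ}
S.~K. Lando and A.~K. Zvonkin, \emph{Graphs on surfaces and their applications}, Encyclopaedia of Mathematical Sciences, vol.~141, Springer, Berlin, 2004.

\end{thebibliography}

\end{document}
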